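\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\KK}{\Bbbk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\TT}{\widetilde{\Theta}}

\DeclareMathOperator{\EKP}{\mathsf{EKP}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\repp}{rep_{proj}}
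\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}

\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Definition}{Definition}

\begin{document}

\title[Kronecker modules and stable Steiner bundles]{Kronecker Modules and Stable Steiner Bundles via Restriction to a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Let $\KK$ be an algebraically closed field. We give short proofs of the two main theorems of Bissinger and Farnsteiner on representations of the Kronecker quiver $K_r$ and Steiner bundles. The first theorem, on relative projective representations, is read off from two explicit presentations. The second one compares the stability of a representation with that of its bundle. Its known proof uses the Beilinson spectral sequence and the classification of the elementary $K_3$-modules. We replace the former by restricting one exact sequence to a line, and the latter by finding a zero of one determinant. \end{abstract}

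\maketitle

\section*{Introduction}
Let $\KK$ be an algebraically closed field of any characteristic, and fix $r\ge 3$. A matrix of linear forms on $\PP^{r-1}$ can be read as a representation $M$ of the Kronecker quiver $K_r$, or as a morphism $\cO(-1)^m \lra \cO^n$. The morphism is injective on all fibers exactly when $M$ lies in the category $\EKP(K_r)$ of equal kernels representations. Its cokernel $\TT(M)$ is then a Steiner bundle in the sense of Dolgachev and Kapranov \cite{DK93}. Both objects carry a notion of stability. These notions were compared by Drezet \cite{Dr87} for $\PP^2(\CC)$, and Karpov \cite{Ka93,Ka94} extended the comparison to del Pezzo surfaces. Bissinger and Farnsteiner \cite{BF24} treated arbitrary characteristic and brought Auslander-Reiten theory to bear on the subject. Their findings are collected in two theorems, both of which we reprove in full. No result of \cite{BF24} is used.

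Section \ref{S:Pre} fixes the notation and lists the classical facts that we quote. Section \ref{S:Rel} deals with the categories $\repp(K_r,d)$, which correspond to Steiner bundles on the Grassmannians $\Gr_d(A_r)$ of the arrow space $A_r$. The first theorem describes them by means of test modules $E(\fv)$ and the shift functor $\sigma^{-1}$.

\begin{ThmA}[{\cite{BF24}}] For $d \in \{1,\ldots,r-1\}$ the following hold:
\begin{enumerate}
\item The objects of $\repp(K_r,d)$ are the $M \in \rep(K_r)$ with $\Hom_{K_r}(E(\fv),M)=(0)$ for all $\fv \in \Gr_d(A_r)$.
\item The category $\repp(K_r,d)$ is a torsion-free class. It is contained in $\EKP(K_r)$, and every preprojective representation belongs to it.
\item $\repp(K_r,r-1) \subseteq \cdots \subseteq \repp(K_r,2) \subseteq \repp(K_r,1)=\EKP(K_r)$.
\item The functor $\sigma^{-1}$ sends $\repp(K_r,d)$ into $\repp(K_r,r-1)$.
\end{enumerate} \end{ThmA}

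\noindent
Test modules of this kind go back to \cite{Wo13,Bi20}. The proof in \cite{BF24} draws on \cite{Bi20} and the Auslander-Reiten formula, and a later construction of the test modules \cite{Bi25} employs adjoint functors. We only need to write down $E(\fv)$ and $\sigma^{-1}(M)$ as cokernels.

The substantial part of the work concerns stability, the topic of Section \ref{S:Stab}. We put $\Delta_M(d):=\dim M_2-d\dim M_1$.

\begin{ThmB}[{\cite{BF24}}] \
\begin{enumerate}
\item Let $(0)\ne M \in \EKP(K_r)$.
\begin{enumerate}
\item (Semi)stability of $\TT(M)$ implies (semi)stability of $M$.
\item Let $r=3$. If $M$ is semistable with $\Delta_M(2)\ge 0$, then $\TT(M)$ is semistable. If $M$ is stable with $\Delta_M(2)>0$, then $\TT(M)$ is stable.
\item Let $r=3$. The bundle $\TT(M)$ is stable whenever $M$ is elementary.
\end{enumerate}
\item Let $\cC$ be an Auslander-Reiten component of $K_3$ with an elementary vertex. For every $M \in \cC\cap\EKP(K_3)$, the Harder-Narasimhan filtration of $\TT(M)$ consists of Steiner bundles, and its factors are stable.
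\end{enumerate} \end{ThmB}

\noindent
The difficulty lies in (1b), where a destabilizing sheaf has to be converted into a destabilizing module. Following Drezet, the proof in \cite[(6.6.2)]{BF24} analyzes the Beilinson spectral sequence of a subsheaf and compares it with that of $\TT(M)$. We work instead with a quotient $\cQ$ of $\TT(M)$. The sections of $\cQ$ coming from $M$ and their linear relations coming from $M$ form a factor module $Z$ of $M$. If $\cG$ is the sheaf of all relations among these sections, then restriction to a line gives
\[ \dim Z_1 \le \rk(\cG) \le c_1(\cQ),\]
and (1b) follows at once. The right-hand inequality amounts to a known bound for sections, which is obtained in the same way in the proof of \cite[Thm.~3.1]{CHR24}. Our point is that the same restriction also bounds the linear relations, and that nothing more is required.

For (1c), the proof in \cite[(6.7.1)]{BF24} invokes Ringel's classification \cite{Ri16} of the elementary $K_3$-modules. We show directly that an elementary module not covered by (1b) yields a bundle of rank at most $2$. The idea of generating a small submodule from a short relation is taken from \cite[Lemma 3.2]{Ri16}. For (1a) and (2) we follow \cite{BF24}, and for (1a) thereby \cite{Ka93}, with only minor abridgments.

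\section{Preliminaries} \label{S:Pre}

\subsection{Representations of $K_r$}
All modules are finite-dimensional, and dimensions and tensor products of vector spaces are taken over $\KK$. The quiver $K_r$ has arrows $\gamma_1,\ldots,\gamma_r : 1 \to 2$. They form a basis of $A_r$, with dual basis $x_1,\ldots,x_r \in A_r^\ast$. An object $M \in \rep(K_r)$ is a linear map
\[ \psi_M : A_r\otimes M_1 \lra M_2 \ \ ; \ \ a\otimes m \mapsto a.m,\]
or equivalently a module over the path algebra $\Lambda=\left(\begin{smallmatrix} \KK & 0\\ A_r & \KK\end{smallmatrix}\right)$. If $e_1,e_2$ are the diagonal idempotents, then $P_0=\Lambda e_2=(0,\KK)$ and $P_1=\Lambda e_1=(\KK,A_r)$ are the indecomposable projectives. The duality $D$ is the $\KK$-dual, twisted by the anti-automorphism $\omega$ of $\Lambda$ that interchanges $e_1,e_2$ and fixes $A_r$ pointwise. We write $\tau(M)=\Ext^1_\Lambda(M,\Lambda)^\ast$ for the Auslander-Reiten translate and abbreviate $\Delta_M:=\Delta_M(1)$.

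\begin{Definition} Let $1\le d<r$.
\begin{enumerate}
\item $M \in \EKP(K_r)$ if $m \mapsto a.m$ is injective on $M_1$ for every $a \in A_r\smallsetminus\{0\}$. This condition passes to submodules.
\item $M \in \repp(K_r,d)$ if the pull-back $\alpha^\ast(M)\in\rep(K_d)$ is projective for every injective linear map $\alpha : A_d \lra A_r$.
\item For $\fv \in \Gr_d(A_r)$ we put $C(\fv):=P_1/(0,\fv)$ and $E(\fv):=D(\tau(C(\fv)))$.
\end{enumerate} \end{Definition}

\subsection{Shifts and Auslander-Reiten components}
Given $M \in \rep(K_r)$, let
\[ \eta_M : M_1 \lra A_r\otimes M_2 \ \ ; \ \ m \mapsto \sum_{i=1}^r \gamma_i\otimes \gamma_i.m.\]
The \emph{shift} $\sigma^{-1}(M)$ is the pair $(M_2,\,(A_r\otimes M_2)/\im\eta_M)$, with the canonical projection as its structure map.

A module is called preprojective, regular or preinjective if all its indecomposable summands are. The regular modules form the category $\reg(K_r)$. A non-zero regular module is \emph{elementary} if it is not an extension of two non-zero regular modules; such a module is indecomposable. For $M\ne(0)$ we put $\nu(M):=\dim M_2/\dim M_1 \in [0,\infty]$, and we let $L_r>1>L_r^{-1}$ be the roots of $t^2-rt+1$. We shall use the following classical facts.

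\begin{enumerate}
\item[(F1)] The indecomposable preprojectives are the $\sigma^{-i}(P_0)$, $i\ge 0$. The functor $\sigma^{-1}$ is an exact auto-equivalence of $\reg(K_r)$ with $\sigma^{-2}\cong\tau^{-1}$, and $\eta_M$ is injective for regular $M$. See \cite[VII.5]{ASS06} and \cite{Ke96}, or the summary in \cite[\S 1]{Ri16}.

\item[(F2)] There are no non-zero maps from preinjective modules to regular or preprojective ones, nor from regular modules to preprojective ones \cite[(VIII.2.13)]{ASS06}. In particular, $\reg(K_r)$ is closed under extensions.

\item[(F3)] For $M\ne(0)$ we have $\nu(M)>L_r$ if $M$ is preprojective, $L_r^{-1}<\nu(M)<L_r$ if $M$ is regular, and $\nu(M)<L_r^{-1}$ if $M$ is preinjective. This follows from the list of dimension vectors of the indecomposables in \cite[Thm.~3]{Ri76}.

\item[(F4)] A regular Auslander-Reiten component $\cC$ has type $\ZZ[A_\infty]$ \cite{Ri78}. Its quasi-simple vertices form one $\tau$-orbit. Every $M \in \cC$ has a filtration
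\[ (0)=M_{[0]}\subsetneq M_{[1]} \subsetneq \cdots \subsetneq M_{[n]}=M\]
such that $M_{[1]}\in\cC$ is quasi-simple and $M_{[j]}/M_{[j-1]} \cong \tau^{-j+1}(M_{[1]})$.
\end{enumerate}

\subsection{Steiner bundles and slopes}
Let $\cO$ be the structure sheaf of $\PP^{r-1}=\PP(A_r)$. For $M \in \EKP(K_r)$, the morphism $\theta_M : m\otimes f \mapsto \sum_i \gamma_i.m\otimes x_if$ is injective on all fibers. The Steiner bundle $\TT(M)$ is defined by the exact sequence
\[ (0) \lra M_1\otimes\cO(-1) \stackrel{\theta_M}{\lra} M_2\otimes\cO \lra \TT(M) \lra (0).\]
Since line bundles on $\PP^{r-1}$ have no $\HH^1$, we obtain
\begin{equation} \label{E:inv}
\rk(\TT(M))=\Delta_M, \ \ \ c_1(\TT(M))=\dim M_1, \ \ \ \HH^0(\TT(M))=M_2, \ \ \ \HH^0(\TT(M)(-1))=(0).
\end{equation}
In particular, $\Delta_M>0$ if $M\ne(0)$. By the Snake Lemma, $\TT$ preserves short exact sequences whose terms lie in $\EKP(K_r)$.

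A torsion-free coherent sheaf $\cF\ne(0)$ has slope $\mu(\cF)=c_1(\cF)/\rk(\cF)$. It is \emph{semistable} if $\mu(\cG)\le\mu(\cF)$ for all subsheaves $\cG\ne(0)$, and \emph{stable} if in addition the inequality is strict for $\rk(\cG)<\rk(\cF)$. Equivalently, $\cF$ is semistable (stable) if $\mu(\cQ)\ge\mu(\cF)$ (resp.\ $\mu(\cQ)>\mu(\cF)$) for all torsion-free quotients with $0<\rk(\cQ)<\rk(\cF)$, cf.\ \cite[Chap.~2, (1.2.2)]{OSS}. The \emph{Harder-Narasimhan filtration} of $\cF$ is the unique filtration with semistable factors of strictly decreasing slopes.

For any module $M$ with $\Delta_M>0$ we put
\[ \mu(M):=\frac{\dim M_1}{\Delta_M}=\frac{1}{\nu(M)-1}.\]
Let $(0)\ne M \in \EKP(K_r)$, so that $\mu(M)=\mu(\TT(M))$. We call $M$ \emph{semistable} (\emph{stable}) if $\mu(N)\le\mu(M)$ (resp.\ $\mu(N)<\mu(M)$) for all submodules $(0)\subsetneq N\subsetneq M$. Note that $\Delta_M(2)\ge 0$ means $\mu(M)\le 1$, while $\Delta_M(2)>0$ means $\mu(M)<1$.

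\section{Relative projective modules} \label{S:Rel}

\subsection{The test modules}
For $\fv \in \Gr_d(A_r)$, let $\psi_{M,\fv}$ be the restriction of $\psi_M$ to $\fv\otimes M_1$. The next lemma corresponds to \cite[(2.1.4), (2.1.5)]{BF24}.

\begin{Lem} \label{Test} Let $M \in \rep(K_r)$, and let $\alpha : A_d \lra A_r$ be injective with image $\fv$.
\begin{enumerate}
\item $\alpha^\ast(M)$ is projective if and only if $\psi_{M,\fv}$ is injective.
\item $\Hom_{K_r}(E(\fv),M) \cong \ker\psi_{M,\fv}$.
\end{enumerate} \end{Lem}

\begin{proof} (1) The projective $K_d$-modules are the direct sums of copies of $(0,\KK)$ and $(\KK,A_d)$. These are exactly the modules whose structure map is injective.

(2) Let $a_1,\ldots,a_d$ be a basis of $\fv$. Right multiplication by the $a_i$ gives a projective resolution
\[ (0) \lra (\Lambda e_2)^d \lra \Lambda e_1 \lra C(\fv) \lra (0).\]
Hence $\Ext^1_\Lambda(C(\fv),\Lambda)$ is the cokernel of the map $e_1\Lambda \lra (e_2\Lambda)^d$ with $e_1 \mapsto (a_1,\ldots,a_d)$. By definition, $E(\fv)$ is this right module, turned into a left module by $\omega$. It is therefore the cokernel of
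\[ \Lambda e_2 \lra (\Lambda e_1)^d \ \ ; \ \ e_2 \mapsto (a_1,\ldots,a_d).\]
Thus $\Hom_{K_r}(E(\fv),M) \cong \{(m_1,\ldots,m_d) \in M_1^d \ ; \ \sum_i a_i.m_i=0\} \cong \ker\psi_{M,\fv}$. \end{proof}

\subsection{Proof of Theorem A}
By Lemma \ref{Test}(1), we have $M \in \repp(K_r,d)$ if and only if $\psi_{M,\fv}$ is injective for all $\fv \in \Gr_d(A_r)$. This gives (3) and, together with Lemma \ref{Test}(2), also (1).

To prove (4), let $M \in \repp(K_r,d)\subseteq\EKP(K_r)$, and let $\fw\subseteq A_r$ be the kernel of a linear form $\lambda=\sum_i\lambda_ix_i\ne0$. The definition of the shift shows that
\[ \ker\psi_{\sigma^{-1}(M),\fw}=(\fw\otimes M_2)\cap\im\eta_M.\]
If $\eta_M(m) \in \fw\otimes M_2$, then $0=(\lambda\otimes\id)(\eta_M(m))=(\sum_i\lambda_i\gamma_i).m$, whence $m=0$. The kernel thus vanishes for every hyperplane $\fw$, so $\sigma^{-1}(M) \in \repp(K_r,r-1)$.

As for (2), part (1) and the left exactness of $\Hom$ show that $\repp(K_r,d)$ is closed under submodules and extensions, that is, a torsion-free class. It lies in $\EKP(K_r)$ by (3). It contains $P_0$ and is stable under $\sigma^{-1}$ by (3) and (4). By (F1) it contains all preprojectives. \qed

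\section{Stability} \label{S:Stab}

\subsection{From bundles to modules}
We begin with Theorem B(1a).

\begin{Prop} \label{Down} Let $(0)\ne M \in \EKP(K_r)$. If $\TT(M)$ is (semi)stable, then so is $M$. \end{Prop}

\begin{proof} Let $(0)\subsetneq N\subsetneq M$. Denote by $\cK$ and $\cI$ the kernel and the image of $\TT(N) \lra \TT(M)$, and put $k:=\rk(\cK)$. On global sections this map is the inclusion $(0)\ne N_2\subseteq M_2$, so $\cI\ne(0)$. The Snake Lemma embeds $\cK$ into $(M_1/N_1)\otimes\cO(-1)$. A non-zero direct sum of copies of $\cO(-1)$ is semistable of slope $-1$, whence $c_1(\cK)\le-k$. If $\TT(M)$ is semistable, we get
\[ \mu(N) \le \frac{\dim N_1+k}{\Delta_N-k} \le \mu(\cI) \le \mu(M).\]
Suppose that $\TT(M)$ is stable and $\mu(N)=\mu(M)$. Then $k=0$ and $\rk(\cI)=\Delta_M$. Hence $\Delta_N=\Delta_M$ and $\dim N_1=\dim M_1$, which contradicts $N\ne M$. \end{proof}

\subsection{Restriction to a line}
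In this subsection $r=3$. The following lemma takes the place of the spectral sequence.

\begin{Lem} \label{Line} Let $M \in \EKP(K_3)$, and let $\cQ\ne(0)$ be a torsion-free quotient of $\TT(M)$ with $\HH^0(\cQ(-1))=(0)$. Then $M$ has a factor module $Z$ such that
\[ \dim Z_1 \le \dim Z_2-\rk(\cQ) \le c_1(\cQ).\]
In particular, $\Delta_Z\ge\rk(\cQ)>0$ and $\mu(Z)\le\mu(\cQ)$. \end{Lem}

\begin{proof} Let $Z_2$ be the image of the map $p_2 : M_2=\HH^0(\TT(M)) \lra \HH^0(\cQ)$. These sections generate $\cQ$, so there is an exact sequence
\begin{equation} \label{E:G}
(0) \lra \cG \lra Z_2\otimes\cO \lra \cQ \lra (0),
\end{equation}
where $\HH^0(\cG)=(0)$ and $g:=\rk(\cG)=\dim Z_2-\rk(\cQ)$. The morphism $(p_2\otimes\id)\circ\theta_M$ takes values in $\cG$. It thus defines a linear map
\[ p_1 : M_1 \lra \HH^0(\cG(1)) \subseteq Z_2\otimes A_3^\ast \ \ ; \ \ m \mapsto \sum_{i=1}^3 p_2(\gamma_i.m)\otimes x_i.\]
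Put $Z_1:=\im p_1$, and let $\gamma_i : Z_1 \lra Z_2$ extract the coefficient of $x_i$. Then $(p_1,p_2) : M \lra Z$ is an epimorphism.

A torsion-free sheaf on $\PP^2$ is locally free outside a finite set. We may therefore choose a line $\ell$ along which $\cQ$ is locally free, and \eqref{E:G} restricts to an exact sequence of vector bundles on $\ell$. The restriction map $\HH^0(\cQ) \lra \HH^0(\cQ|_\ell)$ has kernel $\HH^0(\cQ(-1))=(0)$. Hence $Z_2 \lra \HH^0(\cQ|_\ell)$ is injective, that is, $\HH^0(\cG|_\ell)=(0)$. Since vector bundles on $\ell$ split, it follows that
\[ \cG|_\ell \cong \bigoplus_{j=1}^g\cO_\ell(-n_j), \ \ \ \text{where} \ \ n_j\ge1 \ \ \text{and} \ \ \sum_{j=1}^g n_j=c_1(\cQ).\]
As $\HH^0(\cG)=(0)$, the map $\HH^0(\cG(1)) \lra \HH^0(\cG(1)|_\ell)$ is injective too. We conclude that
\[ \dim Z_1 \le \dim\HH^0(\cG(1)|_\ell) = |\{j \ ; \ n_j=1\}| \le g \le c_1(\cQ). \qedhere\]
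\end{proof}

\noindent
We can now prove Theorem B(1b).

\begin{Thm} \label{Up} Let $(0)\ne M \in \EKP(K_3)$.
\begin{enumerate}
\item If $M$ is semistable and $\mu(M)\le1$, then $\TT(M)$ is semistable.
\item If $M$ is stable and $\mu(M)<1$, then $\TT(M)$ is stable.
\end{enumerate} \end{Thm}

\begin{proof} Suppose that the conclusion fails. Then $\TT(M)$ has a torsion-free quotient $\cQ$ with $0<\rk(\cQ)<\Delta_M$ such that
\[ \mu(\cQ)<\mu(M) \ \ \text{in case (1)}, \qquad \mu(\cQ)\le\mu(M) \ \ \text{in case (2)}.\]
We choose $\cQ$ of minimal rank, which makes it semistable. In both cases $\mu(\cQ)<1$. Hence $\cO(1)$ does not embed into $\cQ$, so $\HH^0(\cQ(-1))=(0)$.

Let $Z$ be the factor module of Lemma \ref{Line} and $N$ the kernel of $M \lra Z$. We have $Z\ne(0)$ and
\[ \dim Z_2 \le (1+\mu(\cQ))\rk(\cQ) < (1+\mu(M))\Delta_M = \dim M_2,\]
so that $(0)\subsetneq N\subsetneq M$. The slope $\mu(M)$ is the mean of $\mu(N)$ and $\mu(Z)$ with the positive weights $\Delta_N$ and $\Delta_Z$. Since $\mu(Z)\le\mu(\cQ)$, we obtain $\mu(N)>\mu(M)$ in case (1) and $\mu(N)\ge\mu(M)$ in case (2). Either inequality contradicts the hypothesis on $M$. \end{proof}

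\begin{Remark} The proof of Lemma \ref{Line} depends on a line being a divisor. This is the reason for the assumption $r=3$. \end{Remark}

\subsection{Elementary modules}
The following property of elementary modules is known, see \cite[(4.4)]{Ke96}. We include the argument of \cite[Appendix 1]{Ri16} for completeness.

\begin{Lem} \label{El1} Let $E \in \rep(K_r)$ be elementary, and let $X\subsetneq E$ be a submodule that is not preprojective. Then $E/X$ is preinjective. In particular, $\Delta_E<\Delta_X$. \end{Lem}

\begin{proof} We use (F2) throughout. As $X$ has no non-zero preinjective summand, it has a regular summand $R\ne(0)$. We have $E/R=R'\oplus I$ with $R'$ regular and $I$ preinjective. The preimage $W\subseteq E$ of $I$ admits no non-zero map to a preprojective module, since $R$ and $I$ admit none. Being a submodule of $E$, it is therefore regular. As $E/W\cong R'$ and $E$ is elementary, we get $R'=(0)$. Hence $E/R$ is preinjective, and so is its factor module $E/X$. Finally, (F3) gives $\Delta_{E/X}<0$. \end{proof}

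\begin{Lem} \label{El2} Let $E \in \EKP(K_r)$ be elementary.
\begin{enumerate}
\item The module $E$ is stable.
\item If $r=3$ and $\mu(E)\ge1$, then $\Delta_E\le2$.
\end{enumerate} \end{Lem}

\begin{proof} Note that $n:=\dim E_1$ is positive, as $E$ is regular.

(1) We argue as in \cite[(6.2.3)]{BF24}. Let $(0)\subsetneq X\subsetneq E$. If $X$ is preprojective, then $\nu(X)>\nu(E)$ by (F3), so $\mu(X)<\mu(E)$. Otherwise Lemma \ref{El1} gives $\mu(X)\le n/\Delta_X<\mu(E)$.

(2) The space $V:=E_2/\gamma_1.E_1$ has dimension $\Delta_E\le n$. Hence the map $E_1 \lra V$ induced by $s\gamma_2+t\gamma_3$ fails to be injective for some $(s,t)\ne(0,0)$. This is clear if $\dim V<n$. If $\dim V=n$, we take a zero of the determinant, a binary form of degree $n$. So there are $m,m' \in E_1$ with $m\ne0$ and
\[ (s\gamma_2+t\gamma_3).m=\gamma_1.m'.\]
Let $X\subseteq E$ be the submodule generated by $m$ and $m'$. Then $\dim X_1\in\{1,2\}$, and the relation shows that $\dim X_2\le3\dim X_1-1$. Thus $\Delta_X\le3$ and $\nu(X)\le\frac52<\frac{3+\sqrt5}{2}=L_3$. By (F3), $X$ is not preprojective. If $X\ne E$, then Lemma \ref{El1} yields $\Delta_E<3$. If $X=E$, then $\Delta_E\le n\le2$. \end{proof}

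\noindent
The next result is Theorem B(1c).

\begin{Thm} \label{El3} If $E \in \EKP(K_3)$ is elementary, then $\TT(E)$ is stable. \end{Thm}

\begin{proof} For $\mu(E)<1$ we combine Lemma \ref{El2}(1) with Theorem \ref{Up}(2). Let $\mu(E)\ge1$. By Lemma \ref{El2}(2), the bundle $\TT(E)$ has rank at most $2$, so only subsheaves $\cL$ of rank $1$ need to be tested. The line bundle $\cL^{\vee\vee}\cong\cO(c_1(\cL))$ also embeds into $\TT(E)$. By \eqref{E:inv} we have $\HH^0(\TT(E)(-1))=(0)$, whence $c_1(\cL)\le0<\mu(E)$. \end{proof}

\subsection{Harder-Narasimhan filtrations}
It remains to prove Theorem B(2).

\begin{Thm} \label{HN} Let $\cC$ be an Auslander-Reiten component of $K_3$ that contains an elementary module $E$. For $M \in \cC\cap\EKP(K_3)$, the filtration in {\rm (F4)} induces the Harder-Narasimhan filtration
\[ (0) \subsetneq \TT(M_{[1]}) \subsetneq \cdots \subsetneq \TT(M_{[n]})=\TT(M),\]
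and all its factors are stable. \end{Thm}

\begin{proof} The component $\cC$ is regular. The module $E$ is quasi-simple, since otherwise $E_{[1]}$ and $E/E_{[1]}$ would both be non-zero and regular. By (F1), the functors $\tau^{\pm1}$ preserve elementary modules, so every quasi-simple vertex of $\cC$ is elementary. This applies to the factors
\[ Y_j:=M_{[j]}/M_{[j-1]} \cong \sigma^{-2(j-1)}(M_{[1]}).\]
The submodules $M_{[j]}$ of $M$ belong to $\EKP(K_3)$, and so do the $Y_j$ by Theorem A(3),(4). Applying $\TT$, we thus obtain a filtration by Steiner bundles with factors $\TT(Y_j)$. These are stable by Theorem \ref{El3}.

For any regular $Y\ne(0)$, facts (F1) and (F3) give
\[ \nu(\sigma^{-1}(Y))=3-\frac{1}{\nu(Y)}>\nu(Y).\]
Hence $\nu(Y_j)$ increases strictly with $j$, and the slopes $\mu(\TT(Y_j))=1/(\nu(Y_j)-1)$ decrease strictly. \end{proof}

\end{document}
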